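\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}

\title{A direct proof of the Lie Theorem on superposition rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

All solutions of a homogeneous linear system in $n$ unknowns can be built from $n$ of them, and all solutions of a Riccati equation from three. The Lie Theorem says which non-autonomous systems have such a \emph{superposition rule}: they are those whose right hand side stays, as time varies, in one finite-dimensional Lie algebra of vector fields. This is the theorem on which the Thesis of Ramos is based. It is stated in \cite[Section 1.1]{Ram02}, where the reader is sent to \cite{Lie1893,CarGraMar00} for its proof. Our purpose is to prove it in a simpler way.

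Let us recall how the known proofs came about. The theorem appeared in 1893 in the book of Lie and Scheffers \cite{Lie1893}. A year later Vessiot \cite{Ves1894} approached it by extracting a transformation group from the rule itself. A geometric version was given by Cari\~nena, Grabowski and Marmo in 2000 \cite{CarGraMar00}. In 2007 the same authors pointed out a gap in the existing proofs of the necessity of Lie's condition and closed it \cite{CarGraMar07}. They replace the rule by a foliation, obtain a Lie algebra whose structure ``constants'' are at first functions, and prove a lemma which forces these functions to be constant. Bl\'azquez-Sanz and Morales-Ruiz \cite{BlaMor10} completed Lie's own argument and, following Vessiot, characterized the complex analytic systems having a global rule. The foliation proof is the one reproduced in \cite{CarLuc11}, extended in \cite{GraLuc13} and still followed in 2026 \cite{MarDha26}. It is the simplest one that we know, and we will measure ours against it.

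Here both implications come from one identity, obtained by differentiating the rule. For a given rule, the vector fields which satisfy the identity form a real Lie algebra, and each of them is determined by its values at $m$ points. This is the whole proof of necessity, the bound on the dimension included. For a given Lie algebra, a rule is defined by a formula in terms of flows, and the derivative of that formula is the same identity. We use no foliations, first integrals or Lie groups, nor the Frobenius Theorem.

Several ingredients are borrowed. Differentiating the rule, in its inverted form, is the first step of the classical proof. The closest antecedent of our necessity argument is due to Grabowski and de Lucas \cite[Section 5]{GraLuc13}, who freeze the values of the particular solutions at the last stage of a foliation argument. Letting vector fields act on several points at once to make them independent goes back to Lie and Engel \cite{LieEng}. Our construction of the rule is a local form, without the group, of the method of recovering a group element from particular solutions; see \cite{AndHarWin82,BlaMor10} and \cite[Subsection 3.2.1]{Ram02}. It uses a cross-section as in the theory of moving frames \cite{FelOlv99}, and the classical formula for the derivative of an exponential (see, e.g., \cite{Mag54}), which we prove in the form needed.

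The paper is organized as follows. Section~\ref{sec_def} fixes the definitions, and Section~\ref{sec_thm} contains the theorem and its complete proof. The examples of Section~\ref{sec_ex} illustrate the argument and show why the statement has to be read as we read it. In Section~\ref{sec_com} we compare the proofs and give two extensions.

\section{Notation and basic definitions}\label{sec_def}

All maps and vector fields will be of class $C^\infty$. Let $M$ be an $n$-dimensional manifold, Hausdorff and second countable; the case stated in \cite{Ram02} is $M=\R^n$. We consider the system
\begin{equation}
\dot x=X_t(x)\,,\qquad x\in M\,,\quad t\in I\,,
\label{syst}
\end{equation}
where $I$ is an open interval and $X_t(x)$ is smooth in $(t,x)$.

Vector fields and maps on $M$ will act on points $p=(p_1,\dots,p_m)$ of $M^m$ factor by factor. Thus a vector field $Y$ on $M$ defines one on $M^m$, its diagonal prolongation, by
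\[
Y(p)=(Y(p_1),\dots,Y(p_m))\in T_pM^m\,,
\]
and an $m$-tuple of solutions of (\ref{syst}) is a curve $p(t)$ such that $\dot p=X_t(p)$. In coordinates the Lie bracket is $[A,B]=DB\,A-DA\,B$, where $D$ means the Jacobian matrix. On $M^m$ it is computed factor by factor, so prolongation preserves brackets.

\begin{definition}\label{def_rule}
Let $F:\mathcal D\to M$ be defined on an open set $\mathcal D\subset M^m\times\R^n$. We say that $F$ \emph{preserves solutions} if, for every $m$-tuple of solutions $p(t)$ and every $k$, the curve
\begin{equation}
x(t)=F(p(t),k)
\label{sup}
\end{equation}
solves (\ref{syst}) wherever it is defined. A point $q\in M^m$ is \emph{fundamental} for $F$ if every point of $M$ is of the form $F(q,k)$. A \emph{superposition rule} is a map $F$ which preserves solutions and has a fundamental point.
\end{definition}

This expresses that (\ref{sup}) is the general solution. Indeed, let $p(t_0)$ be fundamental and let $x(t)$ be any solution defined at $t_0$. We can choose $k$ such that (\ref{sup}) holds at $t_0$, and by uniqueness it then holds on the whole interval around $t_0$ where both sides are defined. As in \cite{CarGraMar07}, the particular solutions must form a fundamental set, and the formula may be only local in time. The theorem is false without these two provisos, see Example~\ref{ex_limits}.

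We will take three standard facts for granted. The first is the existence and uniqueness of solutions of ordinary differential equations, with their smooth dependence on initial values and parameters. The second is the Inverse Function Theorem. The third is that brackets of related vector fields are related \cite[1.55]{War83}: for any smooth map $f$,
\begin{equation}
f_*A'=A\circ f\,,\quad f_*B'=B\circ f\qquad\Longrightarrow\qquad f_*[A',B']=[A,B]\circ f\,.
\label{related}
\end{equation}

\section{Lie Theorem}\label{sec_thm}

Given a finite-dimensional space $V$ of vector fields on $M$, we will denote by $\Omega_m(V)$ the set of those $q\in M^m$ for which the evaluation map
\[
V\longrightarrow T_qM^m\,,\qquad Y\longmapsto Y(q)\,,
\]
is injective. It is an open set.

\begin{theorem}[Lie Theorem]\label{thm_Lie}
The system {\rm(\ref{syst})} admits a superposition rule if and only if
\begin{equation}
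X_t=Z_1(t)\,Y_1+\cdots+Z_r(t)\,Y_r\,,
\label{Lie_form}
\end{equation}
where the $Z_\alpha$ are smooth functions and $Y_1,\dots,Y_r$ form a basis of a finite-dimensional real Lie algebra $V$ of vector fields on $M$. More precisely:
\begin{itemize}
\item[\rm(a)] If $F$ is a rule with $m$ particular solutions, $V$ can be chosen such that all fundamental points of $F$ lie in $\Omega_m(V)$. In particular, $r\leq mn$.
\item[\rm(b)] If {\rm(\ref{Lie_form})} holds, then $\Omega_m(V)\neq\emptyset$ for all $m\geq r$. For any $m$ with $\Omega_m(V)\neq\emptyset$ there is a rule $F$ with $m$ particular solutions, independent of the functions $Z_\alpha$, for which all points of $\Omega_m(V)$ are fundamental and $\partial F/\partial k$ is everywhere invertible.
\end{itemize}
\end{theorem}

Both parts rest on the following condition on a vector field $Y$, in which $\partial_pF$ is the differential of $F$ with respect to its first argument:
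\begin{equation}
Y(F(p,k))=\partial_pF(p,k)\,Y(p)\,,\qquad\forall\,(p,k)\in\mathcal D\,.
\label{key}
\end{equation}

\begin{lemma}\label{lem_key}
The map $F$ preserves solutions if and only if every $X_t$ satisfies {\rm(\ref{key})}.
\end{lemma}

\begin{proof}
By the chain rule, the curve (\ref{sup}) satisfies (\ref{syst}) at the time $t$ exactly when (\ref{key}) holds for $Y=X_t$ at the point $(p(t),k)$. At any given time, an $m$-tuple of solutions passes through any given $p$.
\end{proof}

\subsection{From the superposition rule to the Lie algebra}\label{sub_nec}

\begin{proof}[Proof of {\rm(a)}]
Let $V$ be the real vector space of \emph{all} vector fields on $M$ which satisfy (\ref{key}). It contains every $X_t$, by Lemma~\ref{lem_key}. Condition (\ref{key}) says that each of the maps $F(\cdot,k)$ relates the prolongation of $Y$ with $Y$, so $V$ is a Lie algebra by (\ref{related}).

Let $q$ be fundamental. If $Y\in V$ and $Y(q)=0$, then (\ref{key}) shows that $Y$ vanishes at all points $F(q,k)$, that is, $Y=0$. Thus evaluation at $q$ embeds $V$ in $T_qM^m$, and $r=\dim V\leq mn$. Expanding $X_t$ in a basis of $V$ gives (\ref{Lie_form}). The $Z_\alpha(t)$ are fixed linear functions of the vector $X_t(q)$, and hence are smooth.
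\end{proof}

\subsection{From the Lie algebra to the superposition rule}\label{sub_suf}

Now let $V$ be a finite-dimensional Lie algebra of vector fields, not necessarily complete. For $A\in V$, we will denote by $\phi_A$ the flow of $A$ at time one. The map $(A,x)\mapsto\phi_A(x)$ is defined and smooth on an open subset of $V\times M$ containing $\{0\}\times M$.

\begin{lemma}\label{lem_exp}
There are linear maps $J_A:V\to V$, continuous in $A\in V$ and with $J_0=\Id$, such that, whenever $\phi_A(x)$ is defined,
\begin{equation}
\frac{d}{d\epsilon}\,\phi_{A+\epsilon B}(x)\Big|_{\epsilon=0}=(J_AB)(\phi_A(x))\,,\qquad\forall\,B\in V\,.
\label{dexp}
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is closed under brackets, the linear equation $C'=B-[A,C]$ has a solution $C_\tau$ in $V$ with $C_0=0$, namely $C_\tau=\int_0^\tau\exp(-\sigma\ad A)B\,d\sigma$. We put $J_AB=C_1$. For $0\leq\tau\leq1$, let $\gamma(\tau)=\phi_{\tau A}(x)$, and consider the two vector fields along $\gamma$
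\[
w(\tau)=\frac{d}{d\epsilon}\,\phi_{\tau(A+\epsilon B)}(x)\Big|_{\epsilon=0}\,,\qquad v(\tau)=C_\tau(\gamma(\tau))\,.
\]
In any chart, differentiating the equation of the integral curves of $A+\epsilon B$ with respect to $\epsilon$ gives $w'=DA(\gamma)\,w+B(\gamma)$, while
\[
v'=\bigl(B-[A,C_\tau]+DC_\tau\,A\bigr)(\gamma)=DA(\gamma)\,v+B(\gamma)\,.
\]
As $v(0)=w(0)=0$, uniqueness gives $v(1)=w(1)$, which is (\ref{dexp}).
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
\emph{Choice of the points.} Suppose that $q_1,\dots,q_j$ have been chosen, $j\geq0$. If some nonzero $Y\in V$ vanishes at all of them, take $q_{j+1}$ with $Y(q_{j+1})\neq0$; otherwise take any point. The space of elements of $V$ vanishing at the chosen points loses dimension at each step until it is zero. Therefore $\Omega_m(V)\neq\emptyset$ for $m\geq r$.

\emph{The rule.} Let $q\in\Omega_m(V)$, and let $S\subset M^m$ be a submanifold through $q$ whose tangent space at $q$ is complementary to $\{Y(q)\mid Y\in V\}$. The differential at $(0,q)\in V\times S$ of the map $(A,s)\mapsto\phi_A(s)$ is $(B,u)\mapsto B(q)+u$, an isomorphism. Hence this map is a diffeomorphism of a neighbourhood $N$ of $(0,q)$ onto a neighbourhood of $q$ in $M^m$. We shrink $N$ so that $J_A$ is invertible on it, and define
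\begin{equation}
F_q(\phi_A(s),k)=\phi_A(k)\,,\qquad (A,s)\in N\,,
\label{rule}
\end{equation}
for all $k\in M$ at which $\phi_A$ is defined. Then $F_q$ is smooth on an open set containing $\{q\}\times M$, and $F_q(q,k)=k$. Replace $A$ by $A+\epsilon B$ in (\ref{rule}) and differentiate at $\epsilon=0$. Writing $p=\phi_A(s)$ and applying Lemma~\ref{lem_exp} to both sides, we find
\[
\partial_pF_q(p,k)\,(J_AB)(p)=(J_AB)(F_q(p,k))\,.
\]
Since $J_A$ is onto, every $Y\in V$ satisfies (\ref{key}), and so $F_q$ preserves solutions by Lemma~\ref{lem_key}. When $M=\R^n$, this is already a superposition rule.

\emph{One rule for all of $\Omega_m(V)$.} It only remains to relabel the constants. Each $F_q(p,\cdot)$ is a flow map, so $\partial F_q/\partial k$ is invertible and the map $(p,k)\mapsto(p,F_q(p,k))$ is open. Restrict $k$ to a coordinate ball of $M$. As $q$ and the ball vary, the images of these restrictions cover $\Omega_m(V)\times M$, and countably many of them suffice. Identify the corresponding balls with pairwise disjoint balls of $\R^n$. The restricted maps $F_q$ then have disjoint open domains in $M^m\times\R^n$, and together they form the required $F$.
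\end{proof}

\subsection{Generic and local versions}

The theorem is often stated for generic particular solutions, or for rules defined only locally. These versions follow from the same proof.

\begin{remark}\label{rem_generic}
Suppose that no nonzero element of $V$ vanishes on a non-empty open set, as in the classical case of analytic vector fields on a connected manifold. Then each $q_j$ in the proof of (b) can be taken in a prescribed non-empty open set. Thus, for $m\geq r$, the set $\Omega_m(V)$ is open and dense, and generic solutions form a fundamental set. In the smooth case this holds locally: inside any non-empty open set, take a non-empty open $O$ with $\dim V|_O$ minimal, and $V|_O$ has the stated property.
\end{remark}

\begin{remark}\label{rem_local}
In the proof of (a) it is enough, by continuity, that the points $F(q,k)$ be dense in $M$. If they only cover an open set $O$, the proof shows that $Y(q)=0$ implies $Y|_O=0$, so (\ref{Lie_form}) holds on $O$ with $r\leq mn$. This gives the local conclusion of \cite{CarGraMar07}, since the leaves of the foliations considered there are locally the graphs of maps $F(\cdot,k)$ of this kind.
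\end{remark}

\section{Illustrative examples}\label{sec_ex}

\begin{example}
For homogeneous linear systems take $m=n$, regard $p$ as the matrix with columns $p_a$, and let $F(p,k)=pk$. At $p=\Id=(e_1,\dots,e_n)$, condition (\ref{key}) reads $Y(k)=\sum_ak_aY(e_a)$, so $Y$ is linear. Conversely, let $V$ consist of the linear vector fields and take $q=\Id$. Then $S=\{q\}$, $\phi_A$ is the matrix exponential, and (\ref{rule}) gives back $F_q(p,k)=pk$.
\end{example}

\begin{example}
For Riccati equations, $x=F(p_1,p_2,p_3,k)$ is defined, for distinct $p_a$, by
\[
\frac{(x-p_1)(p_3-p_2)}{(x-p_2)(p_3-p_1)}=k\,.
\]
It takes every value except $p_2$, so Remark~\ref{rem_local} applies. Differentiating this relation, we see that (\ref{key}) becomes
\[
Y(x)=\sum_{a=1}^3Y(p_a)\prod_{b\neq a}\frac{x-p_b}{p_a-p_b}\,.
\]
This is Lagrange's interpolation formula, and it holds exactly for the polynomials of degree at most two. In general, (\ref{key}) is an interpolation formula with $m$ nodes for the elements of $V$, and the inequality $r\leq mn$ counts its data.
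\end{example}

\begin{example}\label{ex_limits}
The traditional statement, repeated in \cite{Ram02}, speaks of a function on all of $\R^{n(m+1)}$ and of any set of particular solutions. It cannot be taken literally, as has been observed in \cite{CarGraMar07,BlaMor10}. First, the set must be fundamental: for $\dot x=x$, copies of the zero solution produce only constants.

Second, (\ref{sup}) cannot be required for all $t$. The equation $\dot z=i|z|^2z$ on $\C=\R^2$ has the form (\ref{Lie_form}) with $r=1$, and its solutions are $z(t)=e^{i|z(0)|^2t}z(0)$. Every non-empty open set of $\C^m$ contains a point with all the $|p_a|^2$ rational. The corresponding solutions have a common period $2\pi l$, with $l$ a positive integer, and so does $F(p(t),k)$ for any function $F$ whatsoever. A solution with $|z(0)|^2$ irrational does not have that period.
\end{example}

\section{Comments and extensions}\label{sec_com}

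Let us compare the argument with that of \cite{CarGraMar07}. There, necessity takes five steps:
\begin{enumerate}
\item The rule is solved for the constants, which gives a foliation in $M^{m+1}$.
\item The distribution generated by the prolongations of the $X_t$ and their brackets is restricted to its regular part, where a basis of prolongations is chosen.
\item This basis is seen to remain independent after projection to $M^m$.
\item A lemma, based on this independence and on permutations of the $m+1$ factors, shows that a combination of the basis with function coefficients is a prolongation only if the coefficients are constant.
\item The lemma is applied to the brackets and to $X_t$.
\end{enumerate}
None of these steps occurs in Subsection~\ref{sub_nec}. We never form combinations with function coefficients, so the difficulty which caused the gap in the older proofs does not arise. Moreover, no rank hypothesis on $F$ is needed, and the conclusion holds on all of $M$.

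The gain in the converse is smaller. The usual proof applies the Frobenius Theorem on $M^{m+1}$, enlarges the foliation to codimension $n$ and solves for the unknown solution. If the Frobenius Theorem is granted, that proof is also short. We replace it by the linear computation of Lemma~\ref{lem_exp} and one use of the Inverse Function Theorem, and we obtain the formula (\ref{rule}), valid for all initial values at once.

Two known generalizations require no new idea. The first concerns systems of partial differential equations $\partial x/\partial t^\mu=X_{\mu,t}(x)$ having a solution through every point $(t,x)$; see \cite[Section 2.7]{Ram02} and \cite{CarGraMar07}. Lemma~\ref{lem_key} holds for them with the family $X_{\mu,t}$ in place of $X_t$, and the rest of the proof is unchanged. Thus Theorem~\ref{thm_Lie} holds with $X_{\mu,t}=\sum_\alpha Z_{\mu\alpha}(t)Y_\alpha$. A treatment of this case involving action Lie algebroids has been announced by Carballal and de Lucas \cite{Car26}; we know only its outline and make no comparison with it.

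The second concerns the mixed rules of \cite{GraLuc13}, where $p(t)$ solves some other system $\dot p=X'_t(p)$ on a manifold $P$. By (\ref{related}), the pairs $(Y',Y)$ of vector fields on $P$ and $M$ with $Y\circ F=\partial_pF\,Y'$ form a Lie algebra, and it contains every $(X'_t,X_t)$. Its second components form a Lie algebra $V$ containing every $X_t$. At a fundamental point $q$, $Y'(q)=0$ implies $Y=0$, so $\dim V\leq\dim P$. Together with Theorem~\ref{thm_Lie}(b), this is the extended Lie--Scheffers Theorem of \cite{GraLuc13}, with its bound on the dimension.

Finally, the reduction theorem of \cite[Section 2.5]{Ram02} does not depend on the Lie Theorem. We recall its short proof, which is known in substance (see, e.g., \cite{BlaMor09}). Let $g(t)$ solve $\dot g\,g^{-1}=a(t)$ in a Lie group $G$, let $H$ be a closed subgroup, and let $g_1(t)$ be a lift of the solution of the induced system on $G/H$ which starts at $g(t_0)H$. The curve $g(t)H$ solves the same initial value problem, so $h=g_1^{-1}g$ lies in $H$. The Leibniz rule for $g=g_1h$ then gives the reduced equation $\dot h\,h^{-1}=\Ad(g_1^{-1})(a-\dot g_1g_1^{-1})$.

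\end{document}
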